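# The union bound stops where Andreev and Nečiporuk stopped: unconditional natural-proofs barriers for formulas and branching programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Lower bounds for explicit Boolean functions have been stuck for decades at $n^{3-o(1)}$ for De Morgan formulas, at $n^{2-o(1)}$ for full-basis formulas and branching programs, and at time $n\,\mathrm{polylog}\,n$ for branching programs of polynomial size. Loff, Sherif, Talebanfard and Ugazio recently proved an unconditional natural-proofs barrier for constant-depth circuits. They asked whether pseudorandom functions can be found at the other frontiers too.

We construct such functions. For every $\varepsilon>0$ and $K\le\mathrm{poly}(n)$, there is an exactly $K$-wise independent distribution on $n$-variate Boolean functions, each of which has a De Morgan formula of size $Kn^{2+\varepsilon}$, a full-basis formula of size $Kn^{1+\varepsilon}$, and a branching program of size $Kn^{1+\varepsilon}$ that runs in time $n^{1+\varepsilon}$. For $K\ge16n$, all four exponents are optimal.

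The arguments of Andreev and Nečiporuk yield natural properties whose largeness follows from a union bound over $2^{O(n)}$ events. Our construction shows that no such property can improve the exponents $3$ and $2$. It also shows that no $\mathsf{AC}_0$-natural proof, even of quasipolynomial size, gives a time lower bound of $n^{1+\varepsilon}$ for polynomial-size branching programs. None of these results needs an assumption.

## 1 Introduction

**Three frontiers.** Nečiporuk [Neč66] proved lower bounds of $n^{2-o(1)}$ for branching programs and for formulas over the full binary basis. Håstad [Hås98], building on Andreev [And87], proved a lower bound of $n^{3-o(1)}$ for De Morgan formulas. Neither exponent has moved since.

For polynomial-size branching programs computing a single output bit, the known time lower bounds exceed $n$ by only polylogarithmic factors [BNS92, Ajt05, BSSV03]. A bound of $n^{1+\varepsilon}$ is a well-known open problem; see [YZ23].

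**Natural proofs.** Razborov and Rudich [RR97] observed that lower-bound proofs usually supply a property of truth tables that is *useful* (it rejects all easy functions), *large* (it accepts many functions) and *constructive* (it is easy to test). Under cryptographic assumptions, such properties cannot give superpolynomial lower bounds in the models above. This does not tell us why progress should stop at the exponents $3$, $2$ and $1$.

**Unconditional barriers.** Loff, Sherif, Talebanfard and Ugazio [LSTU26] removed the cryptographic assumption by restricting the property. They showed that a property computed by a polynomial-size $\mathsf{AC}_0$ circuit cannot prove a bound above $2^{n^{7/(d-5)}}$ against depth-$d$ circuits. They suggested that pseudorandom functions might exist right at the thresholds for formulas and branching programs. They also posed the problem of constructing unconditional ones near the best lower bounds in other models.

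To make this problem precise we must choose a class of properties. The proofs of Andreev and Nečiporuk suggest one. The property extracted from them forbids $2^{O(n)}$ patterns in the truth table, and it is large by a union bound. That calculation uses only $O(n)$-wise independence of the truth table.

We call a property *$K$-wise large* if it holds with positive probability under every $K$-wise independent distribution. Properties established by union bounds or bounded moments are of this kind, for suitable $K$. By Braverman's theorem, so are all large $\mathsf{AC}_0$ properties, with $K=\mathrm{poly}(n)$.

**Question 1.** *Are there $\Theta(n)$-wise independent functions with De Morgan formulas of size $n^{3+o(1)}$, and with full-basis formulas and branching programs of size $n^{2+o(1)}$? Are there $\mathrm{poly}(n)$-wise independent functions computable in time $n^{1+o(1)}$ and logarithmic space?*

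**Main result.** One construction answers all parts of the question.

**Theorem 2** (informal, see Theorem 12). *For $K\le\mathrm{poly}(n)$ there are $K$-wise independent functions with De Morgan formulas of size $Kn^{2+\varepsilon}$, full-basis formulas of size $Kn^{1+\varepsilon}$, and branching programs of size $Kn^{1+\varepsilon}$ and time $n^{1+\varepsilon}$.*

The best earlier construction we know is a random polynomial of low degree, in the style of Razborov [Raz88] and Savický [Sav95]. We recall it in Section 4. At $K=\Theta(n)$ the comparison is as follows.

| Resource | Explicit lower bound | Earlier construction (almost independent) | Theorem 2 (exactly independent) |
|---|---|---|---|
| De Morgan size | $n^{3-o(1)}$ | $\tilde O(n^4)$ | $n^{3+\varepsilon}$ |
| Full-basis or program size | $n^{2-o(1)}$ | $\tilde O(n^2)$ | $n^{2+\varepsilon}$ |
| Time, at polynomial size | $n\,\mathrm{polylog}\,n$ | $\tilde O(n^2)$ | $n^{1+\varepsilon}$ |

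**Theorem 3** (Natural-Proofs Barrier; informal, see Proposition 5 and Corollary 13).

1. *For $16n\le K\le\mathrm{poly}(n)$, the best lower bounds given by $K$-wise large properties are $Kn^{2\pm o(1)}$ for De Morgan formulas, and $Kn^{1\pm o(1)}$ for full-basis formulas and branching programs.*
2. *In particular, polynomial-size union-bound properties reach the exponents $3$ and $2$, and cannot exceed them.*
3. *No $\mathsf{AC}_0$-natural proof shows that polynomial-size branching programs need time $n^{1+\varepsilon}$.*

As a by-product, the exponent $7/(d-5)$ of [LSTU26] drops to $1/(d-1)+\varepsilon$. Up to $\varepsilon$, this matches the current depth-$d$ lower bound $2^{\Omega((n\log n)^{1/(d-1)})}$ of Li and Zhong [LZ26].

**The scope of the barrier.** Item 3 covers every $\mathsf{AC}_0$ property of quasipolynomial size. Item 2 does not cover every $\mathsf{AC}_0$ property of polynomial size. For arbitrary depth-two properties we obtain only the exponents $4$ and $3$. Some restriction of this kind is hard to avoid: Section 6 shows that a cubic barrier against depth-three properties would give nearly exponential depth-three lower bounds for $\mathsf{NP}$.

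In another direction, item 1 goes beyond $\mathsf{AC}_0$, because it makes no constructivity requirement at all.

**The idea of the construction.** In a De Morgan formula, an XOR of $R$ subformulas costs a factor $R^2$, whereas a $Q$-way case distinction costs only a factor $Q$. The earlier construction pays for $K$ with an XOR. We pay for it with case distinctions.

Two inputs at distance $\Delta$ are told apart by a random parity of about $n/\Delta$ variables. About $\Delta$ such parities handle every difference of that weight. An XOR over all of them costs about $n^2$, whatever $\Delta$ is. A set of $K$ inputs has many distances at once, so we nest these tests, from small distances to large ones.

After each case distinction we draw fresh parities for each case. This supplies enough randomness for a union bound over all sets. Because the tests are linear, that union bound does not have to pay for the position of the set in the cube.

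**Related work.** Obtaining independence by XORing random table entries, indexed by a graph with unique neighbours, is Siegel's method [Sie04]; see also [Tho13, CPT15]. Those works optimize word-RAM time. Parities of varying density appear in near-neighbour search [KOR00], in circuits for codes [GHKPV13] and in candidate weak pseudorandom functions [BCG+20]. Our clustering lemma is the ball-growing argument of Awerbuch [Awe85].

Limits of individual techniques are known for Nečiporuk's method [BGMS16] and for Khrapchenko-type measures [HJKP10]. Fan, Li and Yang [FLY22] give tight barriers under cryptographic assumptions, against distinguishers that make polynomially many queries. Our distinguishers see the whole truth table.

## 2 Preliminaries

### 2.1 Notation

Logarithms are to base $2$ unless a base is shown, and $\tilde O$ hides factors polylogarithmic in $n$. We identify $\{0,1\}^n$ with $\mathbb F_2^n$ and use Hamming distance.

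A *De Morgan formula* has binary AND and OR gates, with literals and constants at the leaves. A *full-basis formula* may use any binary gate. The size of a formula is its number of non-constant leaves. Branching programs are deterministic. Their *size* is the number of query nodes, and their *time* is the largest number of queries made on an input.

A random function $f:\{0,1\}^n\to\{0,1\}$ is *$K$-wise independent* if its values on any $K$ distinct inputs are independent uniform bits. Equivalently, $\bigoplus_{x\in A}f(x)$ is unbiased for every nonempty set $A$ with $|A|\le K$.

### 2.2 Properties that are large under limited independence

A *property* is a predicate $\Phi$ on truth tables of length $2^n$. Thus polynomial size means $2^{O(n)}$, and quasipolynomial size means $2^{n^{O(1)}}$. A property is *useful* against a class if it rejects every function in the class.

**Definition 2.1.** A property is *$K$-wise large* if it accepts with positive probability under every $K$-wise independent distribution. A *union-bound property* is a CNF over the truth table whose clause widths $k_1,\dots,k_M$ satisfy $\sum_i2^{-k_i}\le1/2$.

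**Lemma 4.** *The following properties are $K$-wise large.*

1. *A union-bound property with $M$ clauses, for $K\ge\log M+2$.*
2. *A DNF with $M$ terms and acceptance probability $p>0$, for $K\ge\log(M/p)$.*
3. *Any property implied by $Q(f)\ge\mathbb E[Q]$, where $Q$ is a real polynomial of degree at most $K$ in the truth table and the expectation is over a uniform function.*
4. *A circuit of size $M$, depth $d_\Phi$ and acceptance probability $p>0$, for some $K=O(\log(M/p))^{3d_\Phi+3}$. At depth two, some $K=O(\log^2(M/p))$ suffices.*

*Proof.* For item 1, clause $i$ fails with probability at most $2^{-k_i}+2^{-K}$. These bounds sum to at most $3/4$. For item 2, some term has width at most $\log(M/p)$. For item 3, $K$-wise independence preserves $\mathbb E[Q]$.

For item 4, independence $O(\log(M/\delta))^{3d_\Phi+3}$ fools such circuits with error $\delta$ [Bra10, Tal17], and $O(\log^2(M/\delta))$ suffices at depth two [Baz09]. Take $\delta=p/2$. ∎

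## 3 The known lower bounds need little independence

### 3.1 Formula size and branching program size

Both classical size bounds restrict the function to about $\log n$ variables and then count. The following proposition extracts the resulting property. Its ideas are those of Nečiporuk and Andreev.

**Proposition 5.** *Fix $c\geq1$ and let $16n\le K\le n^c$. There is a $K$-wise large union-bound property of size $2^{O(K)}$ that is useful against De Morgan formulas of size $\Omega(Kn^2/\log^3n)$. It is also useful against full-basis formulas and branching programs of size $\Omega(Kn/\log^2n)$.*

*Proof.* Let $m=2^k$ be the largest power of two not exceeding $K$, and put $s=\lfloor m/(20\log m)\rfloor$. Call a function on $k$ variables *easy* if it has a full-basis formula or a branching program of size at most $s$. For large $n$, the usual count gives at most $2^{m/4}$ easy functions.

Let $\Phi(f)$ say that no restriction of $f$ to a $k$-dimensional subcube is easy. This is a CNF with at most $3^n2^{m/4}$ clauses, each of width $m$. Since $m\ge8n$, we have $3^n2^{-3m/4}\le1/2$. So $\Phi$ is a union-bound property. It is $K$-wise large because its clauses have width at most $K$.

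Suppose $\Phi(f)=1$ and $f$ has a full-basis formula or branching program of size $L$. Among $\lfloor n/k\rfloor$ disjoint blocks of $k$ variables, one labels at most $2Lk/n$ leaves or nodes. Fixing the other variables gives $2Lk/n>s$.

Now suppose $f$ has a De Morgan formula of size $L$. A random restriction that leaves each variable free with probability $p$ reduces the expected size to $O(p^2L+p\sqrt L)$ [Hås98, Tal14]. For $p=2k/n$, at least $k$ variables stay free with probability $1-o(1)$. Hence $s=O(p^2L+p\sqrt L)$, and so $L=\Omega(s/p^2)$. ∎

### 3.2 Time lower bounds and moment arguments

The time lower bounds of [Ajt05, BSSV03] find a large embedded rectangle on which the function is constant. Forbidding all such rectangles with $8n$ elements on each side is a union-bound property of size $2^{O(n^2)}$.

Item 3 of Lemma 4 covers arguments based on average sensitivity (degree $2$) and on small Fourier coefficients (degree $O(n)$). It also covers the cube norms used for $q$-party communication in [BNS92] (degree $2^q$).

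## 4 A weak barrier based on random polynomials

We first recall what is obtained from random polynomials [Raz88, Sav95] and the isolation lemma [VV86].

**Lemma 6.** *Let $K\le\mathrm{poly}(n)$. There is a random function $f$ such that $\bigoplus_{x\in A}f(x)$ has bias at most $2^{-3K}$ for every nonempty $A$ with $|A|\le K$. It has full-basis formulas and branching programs of size $\tilde O(Kn)$, and De Morgan formulas of size $\tilde O(K^2n^2)$.*

*Proof.* For each positive integer $u\le\log K+2$, draw $16K$ independent products of $u$ random affine forms. Let $f$ be the XOR of a uniformly random subset of all these products. The size bounds are immediate.

Given $A$, choose $u$ with $2|A|\le2^u\le4|A|$. By pairwise independence, each product of $u$ forms equals $1$ on exactly one point of $A$ with probability at least $1/8$. If this happens for any product, the parity is unbiased. So the bias is at most $(7/8)^{16K}\le2^{-3K}$. ∎

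The proof of Lemma 4(1) tolerates this small bias. So Lemma 6 already stops polynomial-size union-bound properties at $\tilde O(n^2)$ for full-basis formulas and branching programs. For De Morgan size and for time, it misses the frontier by a factor of $n$. We now remove that factor and make the independence exact.

## 5 A tight barrier based on parity forests

### 5.1 Parity forests

A *parity tree* has a number of layers $\ell$, fan-outs $\phi_1,\dots,\phi_\ell$, and a label length $b$. Its nodes at depth $l$ are the sequences
$$(y_1,c_1,\dots,y_l,c_l),\qquad y_i\in[\phi_i],\quad c_i\in\mathbb F_2^b.$$
Each node $\nu$ at depth $l-1$ carries matrices $H_{\nu,y}\in\mathbb F_2^{b\times n}$, one for each $y\in[\phi_l]$. These matrices form *layer $l$*. The nodes at depth $\ell$ are the leaves.

A *thread* of length $l$ is a sequence $(y_1,\dots,y_l)$. There are $R_l=\phi_1\cdots\phi_l$ of them, and $R_0=1$. Along a thread, an input $x$ starts at the root and moves in layer $l$ from $\nu$ to $(\nu,y_l,H_{\nu,y_l}x)$.

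The *cell* $X_\nu$ is the set of inputs that reach $\nu$. Each thread of length $l$ partitions the cube into depth-$l$ cells. A nonempty cell $X_\nu$ is a coset of the subspace $V_\nu$, defined as the common kernel of the matrices used on the path to $\nu$.

A *parity forest* is a finite collection of parity trees. It *isolates* a set $A$ if $|X_\nu\cap A|=1$ for some leaf $\nu$. Given one bit $r_\nu$ for each leaf, define
$$f_r(x)=\bigoplus_{\text{leaves }\nu\ :\ x\in X_\nu}r_\nu .$$

**Lemma 7.** *If a forest isolates every nonempty set of size at most $K$, and $r$ is uniform, then $f_r$ is $K$-wise independent.*

*Proof.* The bit of an isolating leaf occurs exactly once in $\bigoplus_{x\in A}f_r(x)$. ∎

**Parameters.** Fix $\varepsilon\in(0,1)$ and $c\ge1$. Let $n$ be sufficiently large and $1\le K\le n^c$. Define the constants
$$J=\lceil8/\varepsilon\rceil,\qquad \ell_0=\lceil cJ^2\rceil+2J,\qquad \eta=\frac1{24\,\ell_0^{J+1}}.$$
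Put
$$w=\lceil n^{1/J^2}\rceil,\qquad \rho=w^J,\qquad \mu=\lceil\log^2n\rceil,\qquad b=\lceil\log(16w/\eta)\rceil .$$
The distance scales are $\Delta_j=\rho^j$ for $0\le j\le J$. Note that $\rho=(1+o(1))n^{1/J}$ and $\Delta_J\ge n$. Let $\delta_0=1$, and let $\delta_j=\Delta_j/\log^2n$ for $j\ge1$.

A *schedule* is a sequence $a=(a_1,\dots,a_J)$ of positive integers with
$$a_1+\dots+a_J\le\log_wK+2J.$$
The right side is at most $\ell_0$, so there are at most $\ell_0^J$ schedules.

**The forest.** The forest has one tree for each schedule $a$. Its first $a_1$ layers form *stage* $1$, the next $a_2$ layers form stage $2$, and so on. We choose the fan-outs so that
$$R_l=4w\,\Delta_j\,\mu^l\qquad\text{when layer }l\text{ is in stage }j. \tag{1}$$
Each $\phi_l$ is then an integer multiple of $\mu$.

All matrix entries are independent. In stage $j$, an entry equals $1$ with probability $p_j$, where $p_1=1/2$ and $p_j=\log^3n/\Delta_{j-1}$ for $j\ge2$.

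In stage $j$, we call two inputs *far* if their distance is at least $\delta_{j-1}$. Let $v$ be the difference of two far inputs. A random row is orthogonal to $v$ with probability
$$\tfrac12\bigl(1+(1-2p_j)^{|v|}\bigr)\le\tfrac12(1+n^{-2}).$$
Therefore a stage-$j$ matrix $H$ satisfies
$$\Pr[Hv=0]\le2^{1-b}\le\frac{\eta}{8w}. \tag{2}$$

The forest has $n^{O(1)}$ nodes and matrix rows, and $p_jn\ge\log^3n$. By Chernoff's bound, with probability $1-o(1)$ every row in stage $j$ has weight at most
$$d_j=2n\log^3n/\Delta_{j-1}. \tag{3}$$

### 5.2 One layer shrinks the cells

The next lemma is the only other place where we use the randomness of the matrices.

**Lemma 8** (Small cells). *With probability $1-o(1)$, the following holds for every tree, every layer $l$ in any stage $j$, and every nonempty set $S$ of size at most $K$ and diameter at most $\Delta_j$.*

*Choose $x\in S$ and a thread of length $l$ uniformly. The probability that both of the following happen is at most $2\eta$:*

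- *the depth-$(l-1)$ cell of $x$ contains at most $4w$ points of $S$;*
- *the depth-$l$ cell of $x$ contains a point of $S$ that is far from $x$.*

*Proof.* There are only constantly many trees and layers. Fix one of each, and fix the matrices in all earlier layers.

Let $\nu$ be a node at depth $l-1$, and let $Z$ be a set with $1\le|Z|\le4w$. For $y\in[\phi_l]$, let $\xi_y$ be the fraction of $x\in Z$ for which some $x'\in Z$ is far from $x$ and satisfies $H_{\nu,y}(x+x')=0$. Say that $Z$ is *bad at $\nu$* if the average of the $\xi_y$ exceeds $\eta$.

The $\xi_y$ are independent and lie in $[0,1]$. By (2), each has mean at most $\eta/2$. Hoeffding's inequality gives
$$\Pr[Z\text{ is bad at }\nu]\le e^{-\eta^2\phi_l/2}. \tag{4}$$
Badness is unchanged when $Z$ is translated. For fixed sets, badness events at distinct nodes are independent.

Fix a size $t\le K$ and put $m=\lceil\eta tR_{l-1}/(4w)\rceil$. Call a set $S$ of size $t$ and diameter at most $\Delta_j$ *exceptional* if there are $m$ distinct nodes $\nu_1,\dots,\nu_m$ at depth $l-1$ such that each $S\cap X_{\nu_i}$ has between $1$ and $4w$ points and is bad at $\nu_i$.

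We bound the probability that an exceptional set exists. Given one, choose $x_0\in S$ and put $S_0=S+x_0$. Every vector in $S_0$ has weight at most $\Delta_j$, so there are at most $(n+1)^{\Delta_jt}$ possibilities for $S_0$. For each $i$, choose $z_i\in S_0$ with $z_i+x_0\in X_{\nu_i}$. Then
$$(S\cap X_{\nu_i})+x_0=S_0\cap(z_i+V_{\nu_i}).$$
The right side is bad at $\nu_i$. It is determined by $S_0$, $\nu_i$, $z_i$ and the earlier layers, so **we do not need to specify $x_0$**.

Each pair $(\nu_i,z_i)$ has $n^{O(1)}$ possibilities. By (4) and $\phi_l\ge\log^2n$, the probability that an exceptional set of size $t$ exists is at most
$$(n+1)^{\Delta_jt}\left(n^{O(1)}e^{-\eta^2\phi_l/2}\right)^m\le(n+1)^{\Delta_jt}\,e^{-\eta^2\phi_lm/4}.$$
By (1),
$$\phi_lm\ge\frac{\eta tR_l}{4w}\ge\eta\,t\,\Delta_j\log^2n.$$
The probability is therefore at most $n^{-2t}$ for large $n$. Its sum over $t\geq1$ is $o(1)$.

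Finally, suppose $S$ is not exceptional. There are $tR_l$ pairs consisting of a point and a thread, and we count those that satisfy both conditions of the lemma. Nodes at which $S\cap X_\nu$ is bad contribute at most $(m-1)\cdot4w\cdot\phi_l\le\eta tR_l$ pairs. Every other node contributes at most $\eta\,|S\cap X_\nu|\,\phi_l$ pairs, and these bounds sum to at most $\eta tR_l$. ∎

From now on, fix matrices that satisfy both (3) and Lemma 8. Since the lemma holds for all sets, subsampling extends it to cells of any size.

**Lemma 9** (Large cells). *Let layer $l$ of a tree be in stage $j$, and let $i\ge1$ be an integer. Let $C$ be a nonempty set of size at most $K$ and diameter at most $\Delta_j$. Call a pair consisting of $x\in C$ and a thread of length $l$* stuck *if*

- *the depth-$(l-1)$ cell of $x$ contains at most $w^i$ points of $C$, and*
- *the depth-$l$ cell of $x$ contains at least $w^{i-1}$ points of $C$ that are far from $x$.*

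*At most a $6\eta$ fraction of all pairs are stuck.*

*Proof.* Form $S\subseteq C$ by keeping each point independently with probability $\pi=w^{1-i}$. Fix a stuck pair and condition on $x\in S$.

With probability at least $1-1/e$, one of the far points in the depth-$l$ cell is kept. The expected number of other points kept in the depth-$(l-1)$ cell is at most $w$. So with probability at least $3/4$, that cell contains at most $4w$ points of $S$. Both events occur with probability at least $1/3$, and then the pair satisfies both conditions of Lemma 8 for $S$.

If $N$ pairs are stuck, taking expectations in Lemma 8 gives
$$\pi N/3\le\mathbb E\bigl[2\eta|S|R_l\bigr]=2\eta\pi|C|R_l .\qquad∎$$

### 5.3 Combining the scales

**Lemma 10** (Clustering). *Every nonempty set $A\subseteq\{0,1\}^n$ of size at most $K$ has partitions $\mathcal P_0,\dots,\mathcal P_J$ with the following properties. Write $P_j(x)$ for the part of $\mathcal P_j$ containing $x$.*

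1. *Each partition refines the next, $\mathcal P_0$ consists of singletons, and $\mathcal P_J=\{A\}$.*
2. *Every part of $\mathcal P_j$ has diameter at most $\Delta_j$.*
3. *At least half of the points $x\in A$ are* padded*: for every $j\ge1$, all points of $P_j(x)\setminus P_{j-1}(x)$ are at distance at least $\delta_{j-1}$ from $x$.*

*Proof.* Put $\beta=1/(2J)$. For $j=J-1,\dots,1$, split each part of $\mathcal P_{j+1}$ by repeating the following step.

Choose a point $z$ that has not yet been removed. Let $U_i$ be the set of remaining points within distance $i\delta_j$ of $z$. Take the least even $i\ge0$ such that $|U_{i+2}|\le(1+\beta)|U_i|$. Remove $U_{i+1}$, make it a part of $\mathcal P_j$, and mark the points of $U_{i+2}\setminus U_i$.

We have $i\le2\log_{1+\beta}K=O(\log n)$. So the new part has diameter at most $2(i+1)\delta_j\le\Delta_j$. If this step separates two points at distance less than $\delta_j$, both lie in $U_{i+2}\setminus U_i$ and are marked.

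The step marks at most $\beta|U_i|$ points. The sets $U_i$ chosen at one level are disjoint, so each level marks at most $\beta|A|$ points. Thus at least half of the points are never marked. These points are padded, since the condition for $j=1$ is automatic. ∎

**Proposition 11.** *The forest isolates every nonempty set $A$ of size at most $K$.*

*Proof.* Take the partitions of Lemma 10. For $x\in A$, define
$$a_j(x)=\left\lceil\log_w\frac{|P_j(x)|}{|P_{j-1}(x)|}\right\rceil+1 .$$
The logarithms telescope to $\log_w|A|$, so $a(x)$ is a schedule. Hence there is a schedule $a$ for which the set $B$ of padded points with $a(x)=a$ satisfies
$$|B|\ge\frac{|A|}{2\ell_0^J}.$$
We work in the tree of this schedule. Choose $x\in A$ and a full-length thread uniformly, and consider two kinds of failure.

*Failure at the start of stage $j$.* This means that $a_j(x)=a_j$ and the current cell of $x$ contains no other point of $P_{j-1}(x)$, but contains more than $w^{a_j}$ points of $P_j(x)$.

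To bound its probability, fix the thread. Fix also parts $P'\in\mathcal P_{j-1}$ and $P\in\mathcal P_j$ with $P'\subseteq P$, such that the points of $P'$ have $a_j(x)=a_j$. At most $|P|/w^{a_j}\le|P'|/w$ cells contain more than $w^{a_j}$ points of $P$. Each of these cells contains at most one failing point of $P'$. So this failure has probability at most $1/w$.

*Failure in layer $l$.* Suppose layer $l$ is in stage $j$, and $i$ layers of that stage remain, including layer $l$. Failure means that $x$ and the thread are stuck in the sense of Lemma 9, for this $i$ and $C=P_j(x)$. Applying that lemma to each part of $\mathcal P_j$ bounds the probability by $6\eta$.

For large $n$, the total failure probability is at most
$$\frac Jw+6\eta\ell_0=\frac Jw+\frac1{4\ell_0^J}<\frac1{2\ell_0^J}.$$
So some $x\in B$ has no failure along some thread.

We claim that after stage $j$, the cell of this $x$ contains no other point of $P_j(x)$. For $j=0$ this is trivial. Suppose it holds for $j-1$. Since there is no failure at the start of stage $j$, the cell then contains at most $w^{a_j}$ points of $P_j(x)$. Apart from $x$, all of them lie outside $P_{j-1}(x)$. They are far from $x$, because $x$ is padded.

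Since $x$ is never stuck, a layer that starts with at most $w^i$ of these points ends with fewer than $w^{i-1}$ besides $x$. That leaves at most $w^{i-1}$ including $x$. After $a_j$ layers only $x$ remains, which proves the claim.

Taking $j=J$ gives a leaf whose cell meets $A$ exactly in $x$. ∎

### 5.4 Computing the functions

**Theorem 12.** *Fix $\varepsilon\in(0,1)$ and $c\ge1$. For all sufficiently large $n$ and all $1\le K\le n^c$, there is a $K$-wise independent distribution on functions $\{0,1\}^n\to\{0,1\}$ in which every function has*

1. *a De Morgan formula of depth at most $\log(Kn^{2+\varepsilon})$, and hence of size at most $Kn^{2+\varepsilon}$;*
2. *a full-basis formula of size at most $Kn^{1+\varepsilon}$;*
3. *a branching program of size at most $Kn^{1+\varepsilon}$ and time at most $n^{1+\varepsilon}$.*

*Proof.* By Lemma 7 and Proposition 11, the function $f_r$ is $K$-wise independent for uniform $r$. Fix $r$. The forest has constantly many trees, so it suffices to bound the cost of one tree.

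Write $e_l=d_j$ for the bound (3) on the row weight in layer $l$. A tree has at most $\log_wK+2J=O(1)$ layers, and $2^b=O(w)$. Together with (1), this gives
$$2^{bl}=O(K\rho^2),\qquad R_l\,e_l=\tilde O(w\rho n). \tag{5}$$

At a leaf, put $g_\nu=r_\nu$. At a node of depth $l-1$, put
$$g_\nu(x)=\bigoplus_{y\in[\phi_l]}\ \bigvee_{z\in\mathbb F_2^b}\Bigl([H_{\nu,y}x=z]\wedge g_{(\nu,y,z)}(x)\Bigr). \tag{6}$$
At the root, this is the tree's contribution to $f_r$.

*De Morgan formulas.* Negation is free, and an XOR of $m$ formulas adds depth $2\lceil\log m\rceil$. Let $D_l$ bound the depth needed for the nodes at depth $l$. By (6),
$$D_{l-1}\le2\lceil\log\phi_l\rceil+b+1+\max\bigl\{D_l,\ \lceil\log b\rceil+2\lceil\log e_l\rceil\bigr\}.$$
Unrolling this recurrence and using (5),
$$2^{D_0}=O\Bigl(\max_l\,2^{bl}\,b\,(R_le_l)^2\Bigr)=\tilde O(Kn^2w^2\rho^4).$$
Since $w\le\rho=O(n^{\varepsilon/8})$, this is $o(Kn^{2+\varepsilon})$.

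*Full-basis formulas.* The corresponding sizes satisfy $L_{l-1}\le\phi_l2^b(be_l+L_l)$. Hence
$$L_0\le\sum_l2^{bl}\,b\,R_le_l=\tilde O(Knw\rho^3)=o(Kn^{1+\varepsilon}).$$

*Branching programs.* Traverse the threads depth-first, keeping one bit for the XOR of the leaf values seen so far. For each pair $(\nu,y)$ in layer $l$ and each value of that bit, use a subprogram that computes $H_{\nu,y}x$. It makes at most $be_l$ queries and has $O(2^bbe_l)$ nodes. The next subprogram is determined by the current one and its result, because the name of $\nu$ records all its ancestors.

Layer $l$ has $R_l2^{b(l-1)}$ such pairs, and each input visits $R_l$ of them. The size is therefore $O(\sum_l2^{bl}bR_le_l)=o(Kn^{1+\varepsilon})$. The time is at most
$$\sum_lbR_le_l=\tilde O(w\rho n)=o(n^{1+\varepsilon}).\qquad∎$$

The matrices were chosen by the probabilistic method, so the distribution is non-uniform. This does not matter for a barrier.

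**Corollary 13** (Natural-Proofs Barrier). *Fix $\varepsilon>0$. Each statement below holds for all sufficiently large $n$.*

1. *If $K\le\mathrm{poly}(n)$, no $K$-wise large property is useful against De Morgan formulas of size $Kn^{2+\varepsilon}$, or against full-basis formulas or branching programs of size $Kn^{1+\varepsilon}$.*
2. *No union-bound property of size $2^{O(n)}$ is useful against De Morgan size $n^{3+\varepsilon}$, or against full-basis or program size $n^{2+\varepsilon}$. The same holds for DNFs of size $2^{O(n)}$ with acceptance probability at least $2^{-O(n)}$.*
3. *For arbitrary depth-two properties of size $2^{O(n)}$ and acceptance probability at least $2^{-O(n)}$, the same holds with $n^{4+\varepsilon}$ and $n^{3+\varepsilon}$.*
4. *Every constant-depth property of size $2^{n^{O(1)}}$ and acceptance probability at least $2^{-n^{O(1)}}$ accepts a function that has a polynomial-size branching program of time $n^{1+\varepsilon}$. For each fixed $d\ge3$, this function also has depth-$d$ circuits of size $2^{n^{1/(d-1)+\varepsilon}}$.*

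*Proof.* We may assume $\varepsilon<1$. A $K$-wise large property accepts some function in the support of the distribution of Theorem 12. This gives item 1. By Lemma 4, the properties in items 2, 3 and 4 are $K$-wise large for $K=O(n)$, $K=O(n^2)$ and $K=n^{O(1)}$, respectively. Apply Theorem 12 with $\varepsilon/2$.

The last assertion follows from the checkpoint simulation of [Nep70]. Make the sinks of the program absorbing, and put $t=\lceil n^{(1+\varepsilon)/(d-1)}\rceil$. Consider the statements "$t^i$ steps from node $u$ lead to node $v$".

For $i=1$, each such statement has both a CNF and a DNF of size $2^{O(t)}$. A statement for $i+1$ is an OR, over sequences of $t$ checkpoints, of ANDs of statements for $i$. By determinism, so is its negation. Inductively, each statement for $i$ has circuits of depth $i+1$ and size $2^{O(t\log n)}$, with either kind of top gate. Take $i=d-1$. ∎

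## 6 What a barrier against depth-three properties would imply

One would like item 2 of Corollary 13 to hold for every polynomial-size $\mathsf{AC}_0$ property. Already at depth three, this would imply a new circuit lower bound.

**Proposition 14.** *Fix $\varepsilon>0$. Suppose that, for all large $n$, no depth-three property of size $2^{3n}$ and acceptance probability at least $1/2$ is useful against De Morgan formulas of size $n^{3+\varepsilon}$. Then some language in $\mathsf{NP}$ requires OR-AND-OR circuits of size $2^{\Omega(m^{1/(1+2\varepsilon)})}$ for infinitely many input lengths $m$.*

*Proof.* Let $m$ be the least power of two that is at least $n^{1+2\varepsilon}$. Let $G_m$ decide whether a truth table of length $m$ is easy, in the sense of Proposition 5. This defines a language in $\mathsf{NP}$.

For $K=m$, the property of that proposition is an AND of at most $3^n$ copies of $\neg G_m$. It accepts with probability at least $1/2$ and is useful against De Morgan size $n^{3+\varepsilon}$. If $G_m$ had OR-AND-OR circuits of size $2^n$, the property would have depth three and size at most $2^{3n}$. So $G_m$ requires size more than $2^n$. ∎

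For $\varepsilon<1/2$, this would be polynomially larger in the exponent than the best known bound, $2^{\Omega(\sqrt{m\log m})}$ [LZ26].

## 7 Conclusion

The exponents reached by Andreev, Håstad and Nečiporuk are exactly the cost of $\Theta(n)$-wise independence in their models. Any natural property that improves them must have a largeness proof that fails for some $n^{1+o(1)}$-wise independent distribution. For a polynomial time-space tradeoff, the largeness proof must go beyond all $\mathrm{poly}(n)$-wise independence.

Three problems remain open. First, does the cubic barrier hold for every polynomial-size CNF property? It would if $(\log M)^{1+o(1)}$-wise independence fooled $M$-clause CNFs with constant error. Second, is there a matching barrier at Nečiporuk's exponent $3/2$ for nondeterministic branching programs? Third, can the factor $n^\varepsilon$ in Theorem 12 be made polylogarithmic?

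## References

- [Ajt05] M. Ajtai. A non-linear time lower bound for Boolean branching programs. *Theory of Computing*, 2005.
- [And87] A. E. Andreev. On a method for obtaining more than quadratic effective lower bounds for the complexity of π-schemes. *Moscow Univ. Math. Bull.*, 1987.
- [Awe85] B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.
- [Baz09] L. Bazzi. Polylogarithmic independence can fool DNF formulas. *SIAM J. Comput.*, 2009.
- [BCG+20] E. Boyle, G. Couteau, N. Gilboa, Y. Ishai, L. Kohl, P. Scholl. Correlated pseudorandom functions from variable-density LPN. *FOCS*, 2020.
- [BGMS16] P. Beame, N. Grosshans, P. McKenzie, L. Segoufin. Nondeterminism and an abstract formulation of Nečiporuk's lower bound method. *ACM Trans. Comput. Theory*, 2016.
- [BNS92] L. Babai, N. Nisan, M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. *JCSS*, 1992.
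- [Bra10] M. Braverman. Polylogarithmic independence fools AC⁰ circuits. *J. ACM*, 2010.
- [BSSV03] P. Beame, M. Saks, X. Sun, E. Vee. Time-space trade-off lower bounds for randomized computation of decision problems. *J. ACM*, 2003.
- [CPT15] T. Christiani, R. Pagh, M. Thorup. From independence to expansion and back again. *STOC*, 2015.
- [FLY22] Z. Fan, J. Li, T. Yang. The exact complexity of pseudorandom functions and the black-box natural proof barrier for bootstrapping results in computational complexity. *STOC*, 2022.
- [GHKPV13] A. Gál, K. A. Hansen, M. Koucký, P. Pudlák, E. Viola. Tight bounds on computing error-correcting codes by bounded-depth circuits with arbitrary gates. *IEEE Trans. Inf. Theory*, 2013.
- [Hås98] J. Håstad. The shrinkage exponent of De Morgan formulas is 2. *SIAM J. Comput.*, 1998.
- [HJKP10] P. Hrubeš, S. Jukna, A. Kulikov, P. Pudlák. On convex complexity measures. *Theoret. Comput. Sci.*, 2010.
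- [KOR00] E. Kushilevitz, R. Ostrovsky, Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. *SIAM J. Comput.*, 2000.
- [LSTU26] B. Loff, S. Sherif, N. Talebanfard, F. Ugazio. The Switching Lemma shows what the Switching Lemma cannot prove: an unconditional natural-proofs barrier. arXiv:2606.12631, 2026.
- [LZ26] X. Li, Y. Zhong. Short point lists for CNFs and stronger constant-depth circuit hardness. arXiv:2610.27127, 2026.
- [Neč66] E. I. Nečiporuk. On a Boolean function. *Soviet Math. Doklady*, 1966.
- [Nep70] V. A. Nepomnjaščiĭ. Rudimentary predicates and Turing calculations. *Soviet Math. Doklady*, 1970.
- [Raz88] A. A. Razborov. Bounded-depth formulae over {&, ⊕} and some combinatorial problems. *Problems of Cybernetics*, 1988.
- [RR97] A. A. Razborov, S. Rudich. Natural proofs. *JCSS*, 1997.
- [Sav95] P. Savický. Improved Boolean formulas for the Ramsey graphs. *Random Structures & Algorithms*, 1995.
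- [Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.*, 2004.
- [Tal14] A. Tal. Shrinkage of De Morgan formulae by spectral techniques. *FOCS*, 2014.
- [Tal17] A. Tal. Tight bounds on the Fourier spectrum of AC⁰. *CCC*, 2017.
- [Tho13] M. Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. *FOCS*, 2013.
- [VV86] L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.*, 1986.
- [YZ23] H. Yu, W. Zhan. Randomized vs. deterministic separation in time-space tradeoffs of multi-output functions. arXiv:2306.15817, 2023.
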